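\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\MFA}{\mathsf{MFA}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}

\begin{document}

\title[Maximal forcing axioms and generic absoluteness]{A maximal forcing axiom for each regular cardinal, and generic absoluteness for fourth order arithmetic}
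\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each uncountable regular cardinal $\mu$ we formulate an analogue $\MFA_\mu$ of $\MM^{++}$. It applies to every poset which preserves the $\Sigma_1$-theory of $H_{\mu^+}$ with parameters, and no larger class is possible. We force $\MFA_\mu$ from a supercompact cardinal. Given class many extendible cardinals, we show that the axiom makes the theory of the Chang model $L([\Ord]^{\le\mu})$ invariant under all such posets which preserve it. For $\mu=\omega_1$ the axiom implies $\CH$, and with real parameters the invariance holds for \emph{all} set forcings which preserve it. After adding a resurrection principle at $\omega_2$, this invariance extends to $H_{\omega_3}$, and hence to fourth order arithmetic.
\end{abstract}

\maketitle

Viale \cite{V} showed that a maximal forcing axiom at $\omega_1$ settles the theory of $L([\Ord]^{\le\aleph_1})$ with respect to stationary set preserving forcing. We show that the same phenomenon occurs at every uncountable regular cardinal. We also give a recursive extension of $\ZFC$ plus large cardinals which settles fourth order arithmetic with respect to arbitrary set forcing. The paper has six sections.
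\begin{itemize}
\item Section~\ref{s:intro} states the results and compares them with earlier work.
\item Section~\ref{s:back} collects background on large cardinals and the L\'evy collapse.
\item Section~\ref{s:con} proves the consistency of $\MFA_\mu$.
\item Section~\ref{s:tow} develops what we need about tower forcings.
\item Section~\ref{s:abs} amalgamates the towers of two generic extensions and derives the absoluteness theorems.
\item Section~\ref{s:com} discusses the limits of the method.
\end{itemize}

\section{Introduction}\label{s:intro}

Woodin proved that, given large cardinals, forcing cannot change the theory of $L([\Ord]^{\le\aleph_0})$, and cannot change the truth value of a $\Sigma^2_1$ sentence between models of $\CH$ (see \cite{L}). Viale \cite{V} proposed to continue through the structures $H_{\omega_2},H_{\omega_3},\dots$ by means of forcing axioms. He made the first step with $\MM^{+++}$. Asper\'o and Schindler \cite{AS} later derived Woodin's axiom $(*)$ from $\MM^{++}$. With large cardinals, this makes the theory of $L(P(\omega_1))$ the same in all generic extensions satisfying $\MM^{++}$. Further absoluteness theorems are known for restricted classes of forcings, from category forcing axioms \cite{AsV} and from iterated resurrection axioms \cite{AuV}. The latter cover $H_{\mu^+}$ with respect to ${<}\mu$-closed forcing.

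There are two difficulties in going further. The first is to find an analogue of Martin's maximum \cite{FMS} above $\omega_1$, since natural candidates are inconsistent \cite{Sh}. The second is to compare two models when the forcing leading from one to the other collapses the cardinals under discussion.

For the first difficulty we let the obstruction define the class. If the forcing axiom for $\mu$ dense sets holds below every condition of $Q$, then $Q$ preserves the $\Sigma_1$-theory of $H_{\mu^+}$ with parameters \cite[Lemma 1.3]{V2}. Our axiom says that there is no other obstruction.

\begin{Definition}
Let $\mu$ be an uncountable regular cardinal. For transitive models $M\subseteq N$ write $M\prec_\mu N$ if $\mu$ is a cardinal of $N$ and $H_{\mu^+}^M\prec_{\Sigma_1}H_{\mu^+}^N$. A poset $Q$ is \emph{$\mu$-correct} if it forces $V\prec_\mu V^Q$.

$\MFA_\mu$ is the following statement. For every $\mu$-correct $Q$ and all large regular $\theta$, there are stationarily many $X\prec H_\theta$ with $|X|=\mu\subseteq X$ whose transitive collapse $\bar X$ has a generic filter $g$, for the image of $Q$, such that $\bar X[g]\prec_\mu V$.
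\end{Definition}

Thus $\MFA_\mu$ has the form of $\MM^{++}$, with all $\Pi_1$ properties of subsets of $\mu$ in the role of stationarity. It implies $2^{<\mu}=\mu$: apply it to $\Coll(\mu,2^{<\mu})$, and note that being a list of all bounded subsets of $\mu$ is a $\Pi_1$ property.

\begin{Theorem}\label{T1}
Let $\mu$ be uncountable and regular, and let $\kappa>\mu$ be supercompact. Some $\mu$-correct poset of size $\kappa$, adding no bounded subsets of $\mu$, forces $\MFA_\mu$ and $\kappa=\mu^+$.
\end{Theorem}

Let $\LR_\kappa$ be the scheme saying that $H_{\kappa^+}$ is an elementary substructure of the extension of $V$ by $\Coll(\kappa,{<}\Ord)$. A first order formulation is given in Section~\ref{s:back}. It is a resurrection principle for ${<}\kappa$-closed forcing, of the kind studied in \cite{HJ,AuV}.

\begin{Theorem}\label{T2}
Assume there are class many extendible cardinals. Let $\mu$ be uncountable and regular in $V$ and in a set generic extension $V[g]$, and let both models satisfy $\MFA_\mu$. The following are equivalent:
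\begin{enumerate}
\item $V\prec_\mu V[g]$.
\item $L([\Ord]^{\le\mu})^V$ and $L([\Ord]^{\le\mu})^{V[g]}$ have the same theory with parameters in $H_{\mu^+}^V$.
\end{enumerate}
If both models also satisfy $\LR_{\mu^+}$, these are equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item $H_{\mu^{++}}^V$ and $H_{\mu^{++}}^{V[g]}$ have the same theory with parameters in $H_{\mu^+}^V$.
\end{enumerate}
\end{Theorem}

At $\omega_1$ we also overcome the second difficulty. In the next theorem the forcings are arbitrary, and each model uses its own cardinals.

\begin{Theorem}\label{T3}
Assume there are class many extendible cardinals. Any two set generic extensions of $V$ satisfying $\MFA_{\omega_1}$ agree on the theory of $L([\Ord]^{\le\aleph_1})$ with real parameters from $V$. Any two which also satisfy $\LR_{\omega_2}$ agree on the theory of $H_{\omega_3}$ with these parameters, and hence on fourth order arithmetic.
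\end{Theorem}

Let $T$ be the theory
\[
\ZFC+\text{there are class many extendible cardinals}+\MFA_{\omega_1}+\LR_{\omega_2}.
\]
Under suitable large cardinal hypotheses, $T$ can be forced over every set generic extension (Corollary~\ref{c:T}). By Theorem~\ref{T3}, an extension of $T$ proves that $H_{\omega_3}\models\phi$ exactly when it proves that this is forceable together with $\MFA_{\omega_1}$ and the instance of $\LR_{\omega_2}$ for $\phi$.

The proofs use several ideas of others. The most important is Poveda's recent discovery \cite{P} that a closed forcing adds a self-generic structure whose tower extension is a rank initial segment of the universe. He used it to prove Sealing from a supercompact cardinal and class many Woodin cardinals; see \cite{Ko} for a further application. Forcing with generic filters for initial segments of a tower, and passing limit stages with a normal measure, come from Woodin's $\Sigma^2_1$ absoluteness and $\Sigma^2_2$ maximality theorems \cite{L,KLZ}. The use of a forcing axiom to absorb posets into towers comes from \cite{V2}. The iteration in Section~\ref{s:con} is of the type introduced by Magidor and Gitik \cite{G}.

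There are two main new steps. The first shows that, in the model we build, every $\mu$-correct poset is equivalent to one of Prikry type. The second is the amalgamation theorem, Theorem~\ref{t:amal}.

\section{Background material on large cardinals and the L\'evy collapse}\label{s:back}

All forcings are set forcings. We speak of generic extensions in the usual way, as if the ground model were countable. A poset is \emph{${<}\kappa$-closed} if decreasing sequences of length less than $\kappa$ have lower bounds. We also use the term for posets forcing equivalent to such a poset.

The relation $\prec_\mu$ is transitive. If $M\subseteq M'\subseteq N$ and $M\prec_\mu N$, then $M\prec_\mu M'$. \emph{By convention, $M\prec_\omega N$ just means $M\subseteq N$.} With this convention $\MFA_\omega$ is a theorem of $\ZFC$, since countable models have generic filters.

\subsection{Large cardinals}
We use the following standard facts \cite{J,K}.
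\begin{itemize}
\item A supercompact $\kappa$ has a Laver function $\ell:\kappa\to V_\kappa$. That is, for every $x$ and all large $\lambda$, some $\lambda$-supercompactness embedding $j$ has $j(\ell)(\kappa)=x$.
\item An extendible cardinal is supercompact and carries a normal measure concentrating on supercompact cardinals.
\item A poset in $V_\delta$ preserves the extendibility of $\delta$, and neither creates nor destroys its supercompactness. If $\delta$ is inaccessible, such a poset adds no $Z\subseteq V_\delta$ all of whose initial segments $Z\cap V_\beta$, $\beta<\delta$, are in the ground model.
\item A model of $\ZFC$ between $V$ and $V[g]$ is a generic extension of $V$, and $V[g]$ is a generic extension of it.
\end{itemize}

\subsection{The L\'evy collapse}
Let $\kappa$ be uncountable and regular. The poset $\Coll(\kappa,\beta)$ is homogeneous. If $Q$ is ${<}\kappa$-closed and $\beta=\beta^{<\kappa}$ is large enough, then $Q\times\Coll(\kappa,\beta)$ is forcing equivalent to $\Coll(\kappa,\beta)$ \cite[\S14]{C}.

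Define a translation $\phi\mapsto\phi^\kappa$ which fixes atomic formulas, commutes with the connectives, and satisfies
\[
(\exists y\,\phi)^\kappa\ \equiv\ \text{for some }\beta,\ \Coll(\kappa,\beta)\Vdash\exists y\,\phi^\kappa .
\]
Officially, $\LR_\kappa$ is the scheme
\[
\forall\vec x\in H_{\kappa^+}\ \bigl(H_{\kappa^+}\models\phi(\vec x)\ \leftrightarrow\ \phi^\kappa(\vec x)\bigr).
\]
The instance for ``the power set of $\omega_1$ exists'' shows that $\LR_{\omega_2}$ implies $2^{\omega_1}=\omega_2$.

\begin{lemma}\label{l:levy}
The truth value of $\phi^\kappa(\vec x)$ is the same in $V$ and in any ${<}\kappa$-closed extension $V[h]$.
\end{lemma}
\begin{proof}
We argue by induction on $\phi$; only the quantifier needs attention. By the induction hypothesis, in either model, if some $\beta$ witnesses $(\exists y\,\phi)^\kappa$ then all large $\beta=\beta^{<\kappa}$ do. For such $\beta$, a $\Coll(\kappa,\beta)$-extension of $V[h]$ is a $\Coll(\kappa,\beta)$-extension of $V$. Now use homogeneity.
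\end{proof}

\begin{lemma}\label{l:LR}
If $\theta>\kappa$ is inaccessible and $V_\theta\prec V$, then $\Coll(\kappa,{<}\theta)$ forces $\LR_\kappa$.
\end{lemma}
\begin{proof}
Let $c$ be generic, so that $H_{\kappa^+}^{V[c]}=V_\theta[c]$. We argue by induction on formulas. A witness to $\exists y\,\phi(\vec x,y)$ in $V_\theta[c]$ yields $(\exists y\,\phi)^\kappa(\vec x)$ by Lemma~\ref{l:levy}.

Conversely, suppose $(\exists y\,\phi)^\kappa(\vec x)$ holds in $V[c]$, where $\vec x\in V_\theta[c\restriction\alpha]$ and $\alpha<\theta$. Then it holds in $V[c\restriction\alpha]$. By elementarity it holds there with $\beta<\theta$ and a witness of rank below $\theta$. Since $V[c]$ is a ${<}\kappa$-closed extension of a $\Coll(\kappa,\beta)$-extension of $V[c\restriction\alpha]$, Lemma~\ref{l:levy} and the induction hypothesis finish the proof.
\end{proof}

\section{Consistency of $\MFA_\mu$}\label{s:con}

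In this section $\mu$ is uncountable and regular.

\subsection{Posets of Prikry type}

\begin{definition}
A preorder $(Q,\le)$ with a second preorder ${\le^*}\subseteq{\le}$ is \emph{$\mu$-Prikry} if:
\begin{enumerate}
\item every $\le^*$-decreasing sequence of length less than $\mu$ has a $\le^*$-lower bound;
\item for every $q$ and every name $\tau$ for an element of $\mu$, some $q'\le^*q$ decides $\tau$.
\end{enumerate}
\end{definition}

Every ${<}\mu$-closed poset is $\mu$-Prikry, with ${\le^*}={\le}$.

\begin{lemma}\label{l:prikry}
A $\mu$-Prikry poset adds no bounded subsets of $\mu$ and is $\mu$-correct.
\end{lemma}
\begin{proof}
A $\le^*$-decreasing sequence decides any given function from an ordinal below $\mu$ into $\mu$. So no such function is added.

Let $x\in H_{\mu^+}$, let $u$ be the transitive closure of $\{x\}$, and suppose $q$ forces a $\Sigma_1$ statement $\psi(x)$. Take names $\dot N,\dot e$ such that $q$ forces that $\dot N\supseteq u$ is a transitive model of $\psi(x)$ and $\dot e:\mu\to\dot N$ is a bijection. Build a $\le^*$-decreasing sequence of length $\mu$ below $q$ which decides:
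\begin{itemize}
\item each statement $\dot N\models\chi(\dot e(\vec\alpha))$, and the least index of a witness when $\chi$ is a true existential statement;
\item $\dot e^{-1}(z)$ for each $z\in u$;
\item for each $\alpha$, whether $\dot e(\alpha)\in u$, and if so its value.
\end{itemize}
Put $\alpha\mathrel E\beta$ if a member of the sequence forces $\dot e(\alpha)\in\dot e(\beta)$. By induction on formulas, $(\mu,E)$ satisfies exactly the statements so forced. It is well founded, because one member of the sequence makes any countably many of the decisions. Its collapse sends the index of each $z\in u$ to $z$. Hence it collapses to a transitive model of $\psi(x)$ in $V$.
\end{proof}

\subsection{The iteration}
Let $\kappa>\mu$ be supercompact with Laver function $\ell$. We define $P_\alpha$ for $\alpha\le\kappa$ by recursion. Call $\beta\in(\mu,\kappa)$ \emph{active} if it is inaccessible, $P_\eta\in V_\beta$ for all $\eta<\beta$, and $\ell(\beta)$ is a $P_\beta$-name $\dot Q_\beta$ for a $\mu$-Prikry poset.

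A condition $p\in P_\alpha$ is a function whose domain is a set of active ordinals below $\alpha$, bounded in every inaccessible cardinal. Each $p(\beta)$ is a $P_\beta$-name for an element of $\dot Q_\beta$, taken from a fixed full set of names. Put $p\le q$ if $\dom q\subseteq\dom p$ and
\[
p\restriction\beta\Vdash p(\beta)\le q(\beta)\qquad\text{for all }\beta\in\dom q,
\]
with $\le^*$ in place of $\le$ for all but finitely many $\beta\in\dom q$. Put $p\le^*q$ if there are no exceptions. Neither order restricts the new coordinates.

Let $P_{\gamma,\kappa}$ consist of the conditions whose domain is disjoint from $\gamma$. In $V[G_\gamma]$ put $s\le s'$ if $r\cup s\le r\cup s'$ for some $r\in G_\gamma$, and define $\le^*$ likewise. As usual, $P_\kappa$ is equivalent to $P_\gamma*P_{\gamma,\kappa}$. We write $p\setminus\gamma$ for the part of $p$ from $\gamma$ on. The following is Magidor's argument.

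\begin{lemma}\label{l:iter}
For every $\alpha\le\kappa$, $P_{\alpha,\kappa}$ is $\mu$-Prikry in $V[G_\alpha]$.
\end{lemma}
\begin{proof}
\emph{Closure.} Fix any $\gamma$, and let $\langle\dot s_i:i<\rho\rangle$, $\rho<\mu$, be $P_\gamma$-names for a $\le^*$-decreasing sequence in $P_{\gamma,\kappa}$. Let $D$ be the union of all possible domains of the $\dot s_i$. This is a union of at most $|P_\gamma|\cdot\mu$ domains, and every active ordinal $\ge\gamma$ is at least $|P_\gamma|\cdot\mu$. So $D$ is bounded in every inaccessible.

For $\eta\in D$ let $s(\eta)$ name a $\le^*$-lower bound of the $\dot s_i(\eta)$ with $\eta\in\dom\dot s_i$, whenever there is one. By induction on $\eta$, the condition $s\restriction\eta$ is forced to $\le^*$-extend every $\dot s_i\restriction\eta$. It therefore forces that the $\dot s_i(\eta)$ are $\le^*$-decreasing, so that the lower bound exists. Thus $s$ is forced to be a $\le^*$-lower bound.

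\emph{Decision.} Fix $p\in P_{\alpha,\kappa}$ and a $P_\kappa$-name $\tau$ for an element of $\mu$. For $\gamma\ge\alpha$ let $\dot v_\gamma$ be a $P_\gamma$-name for the least $v<\mu$ such that some $s\le^*p\setminus\gamma$ in $P_{\gamma,\kappa}$ forces $\tau=v$. If there is no such $v$, its value is $\mu$. Define $p^*\le^*p$, with the same domain, so that each $p^*(\beta)$ is forced to decide $\dot v_{\beta+1}$.

Let $\gamma\ge\alpha$ be least such that some $r\le p^*\restriction\gamma$ in $P_\gamma$, with $r\restriction\alpha\in G_\alpha$, forces $\dot v_\gamma<\mu$. Such a $\gamma$ exists, since $\kappa$ qualifies. It suffices to show $\gamma=\alpha$. Suppose not, and extend $r$ to decide $\dot v_\gamma=v$ and a witness $s$.

If $\gamma$ is a limit, choose $\beta\in[\alpha,\gamma)$ above the finitely many exceptions in $r\le p^*\restriction\gamma$. Then $r\restriction\beta$ forces that $(r\setminus\beta)\cup s$ witnesses $\dot v_\beta<\mu$. The same holds if $\gamma=\beta+1$ and $\beta\notin\dom p$.

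If $\gamma=\beta+1$ and $\beta\in\dom p$, then $r\restriction\beta$ followed by $p^*(\beta)$ already forces $\dot v_\gamma=v$. Take a $P_\gamma$-name $\dot s$ for a witness. The closure argument, applied to a sequence of length one, gives a single condition $s'$ forced to $\le^*$-extend $\dot s$. Then $r\restriction\beta$ forces that $p^*(\beta)$ followed by $s'$ witnesses $\dot v_\beta<\mu$.

Each case contradicts the choice of $\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Let $G$ be generic for $P=P_\kappa$. By Lemmas~\ref{l:prikry} and~\ref{l:iter}, $P$ is $\mu$-correct and adds no bounded subsets of $\mu$. It collapses all cardinals between $\mu$ and $\kappa$, since $\dot Q_\beta$ names $\Coll(\mu,\beta)$ for unboundedly many $\beta$.

Let $\dot Q$ name a $\mu$-Prikry poset, let $\lambda$ be large, and let $j:V\to N$ be a $\lambda$-supercompactness embedding with $j(\ell)(\kappa)=\dot Q$. Then $j(P)$ factors as $P*\dot Q*\dot R$, and Lemma~\ref{l:iter} shows in $N$ that $\dot R$ names a $\mu$-Prikry poset. For any $V[G]$-generic $g*h$ for $Q*\dot R$, the map $j$ lifts to
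\[
j:V[G]\to N[G][g][h].
\]
The model $N[G]$ is closed under $\lambda$-sequences in $V[G]$, and $\lambda$ has size $\mu$ in $N[G][g][h]$. The critical point $\kappa$ is a cardinal of $V[G]$, so $\kappa=\mu^+$ there.

\begin{claim}
In $V[G]$, every $\mu$-correct complete Boolean algebra $B$ is forcing equivalent to a $\mu$-Prikry poset.
\end{claim}
\begin{proof}
Take $j$ as above with $\dot Q$ trivial and $\lambda\ge 2^{|B|}$. Let $\mathcal A$ be the set of maximal antichains of $B$ of size at most $\mu$ in $V[G]$. Call an ultrafilter on $B$ \emph{good} if it meets every member of $\mathcal A$. A good ultrafilter is closed under meets of sequences of length at most $\mu$ which lie in $V[G]$.

Fix $b>0$ in $B$. In $N[G][h]$, the existence of a good ultrafilter containing $b$ is a $\Sigma_1$ statement about $B,b,\mathcal A$, which are in $H_{\mu^+}$ there. The condition $j(b)\in j(B)$ forces this statement. Indeed $j\restriction B\in N[G][h]$ and $j(A)=j[A]$ for $A\in\mathcal A$, so the preimage of the generic filter is good. Since $j(B)$ is $\mu$-correct in $N[G][h]$, the statement is true in that model. As $h$ was arbitrary, there is an $R$-name $\dot U_b\in N[G]$ for a good ultrafilter containing $b$.

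Consider the triples $(c,b,r)$ with $r\in R$ and $r\Vdash c\in\dot U_b$. Order them by
\begin{align*}
(c,b,r)\le(c',b',r')&\iff c\le c',\\
(c,b,r)\le^*(c',b',r')&\iff c\le c',\ b=b',\ r\le^*r'.
\end{align*}
Every $c>0$ occurs in a triple, so this preorder is forcing equivalent to $B$.

Given a $\le^*$-decreasing sequence $(c_i,b,r_i)$ of length less than $\mu$, the sequence of the $r_i$ lies in $N[G]$ and has a $\le^*$-lower bound $r$. Then $(\bigwedge_i c_i,b,r)$ is a $\le^*$-lower bound. Given $(c,b,r)$ and a name $\tau$ for an element of $\mu$, choose $r'\le^*r$ deciding the $\xi$ for which the Boolean value $\|\tau=\xi\|$ is in $\dot U_b$. Then $(c\wedge\|\tau=\xi\|,b,r')$ decides $\tau$.
\end{proof}

Now work in $V[G]$. Let $Q$ be $\mu$-correct, let $\theta$ be large and regular, and let $F:H_\theta^{<\omega}\to H_\theta$. By the Claim we may assume that $Q$ is $\mu$-Prikry. Take $j$ as above for a name for $Q$, with $\lambda\ge|H_\theta|$.

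In $N[G][g][h]$, the set $j[H_\theta^{V[G]}]$ is an elementary substructure of $j(H_\theta^{V[G]})$ of size $\mu$. It includes $\mu$ and is closed under $j(F)$. Its collapse is $H_\theta^{V[G]}$, over which $g$ is generic. The models $H_\theta^{V[G]}[g]$ and $N[G][g]$ have the same $H_{\mu^+}$, and $N[G][g]\prec_\mu N[G][g][h]$ by Lemma~\ref{l:prikry}. By elementarity, $V[G]$ has a set closed under $F$ as required by $\MFA_\mu$. \qed

\subsection{Adding resurrection}

\begin{proposition}\label{p:pres}
$\MFA_\mu$ is preserved by ${<}\mu^+$-directed closed forcing.
\end{proposition}
\begin{proof}
Let $D$ be such a poset. Suppose $d\in D$ forces that $\dot Q$ is $\mu$-correct and $\dot F:H_\theta^{<\omega}\to H_\theta$, where $\theta$ is large. Apply $\MFA_\mu$ to $(D\restriction d)*\dot Q$. We get an elementary $\pi:\bar X\to H_\chi$, with these objects in its range, and a generic $g_0*g_1$ with $\bar X[g_0*g_1]\prec_\mu V$.

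A lower bound of $\pi[g_0]$ forces that $\pi$ lifts to $\bar X[g_0]$. Since $D$ does not change $H_{\mu^+}$, the intersection of the lifted range with $H_\theta$ is the required set closed under $F$.
\end{proof}

\begin{corollary}\label{c:T}
If $\theta$ is a Vop\v enka cardinal, then every set generic extension of $V_\theta$ has a further set generic extension satisfying $T$.
\end{corollary}
\begin{proof}
The model $V_\theta$ has class many extendible cardinals, and class many inaccessible $\theta'$ with $V_{\theta'}\prec V_\theta$. Set forcing over $V_\theta$ preserves both properties. Apply Theorem~\ref{T1} with $\mu=\omega_1$, and then Lemma~\ref{l:LR} with $\kappa=\omega_2$. By Proposition~\ref{p:pres} the second step preserves $\MFA_{\omega_1}$.
\end{proof}

The same argument forces $\MFA_\mu+\LR_{\mu^+}$ by a $\mu$-correct poset, for any uncountable regular $\mu$.

\section{Background material on tower forcings}\label{s:tow}

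From now on we assume that there are class many inaccessible cardinals. Fix an infinite regular $\mu$ and a transitive set $t$ of size at most $\mu$, which will hold our parameters. Call $X$ \emph{small} if $t\subseteq X$ and $|X|\le\mu$.

Let $\delta>\mu$ be supercompact. The tower $\TT_\delta$ consists of the stationary families $a$ of small subsets of some $V_\alpha$, $\alpha<\delta$. Here \emph{stationary} means that every $F:V_\alpha^{<\omega}\to V_\alpha$ has a closure point in $a$; thus $\bigcup a=V_\alpha$. Put $b\le a$ if $\bigcup a\subseteq\bigcup b$ and $X\cap\bigcup a\in a$ for all $X\in b$.

A generic filter $G$ yields an ultrapower satisfying \L o\'s's theorem. In it, $x\in V_\alpha$ is represented by $X\mapsto\pi_X(x)$ and $V_\alpha$ by $X\mapsto\bar X$, where $\pi_X:X\to\bar X$ is the transitive collapse of $X\prec V_\alpha$ \cite{L}.

For $\lambda>\delta$ of cofinality $\omega$, let $\XX_\lambda$ consist of the small $X\prec V_\lambda$ such that $\mu,\delta,t\in X$ and $X\cap\lambda$ is cofinal in $\lambda$. Put $Y\le X$ if
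\[
X\subseteq Y\quad\text{and}\quad Y\cap V_\beta=X\cap V_\beta\text{ for all }\beta\in X\cap\delta .
\]
The poset $\XX_\lambda$ is ${<}\mu^+$-closed, with unions as greatest lower bounds. For $X\in\XX_\lambda$ let
\[
G_X=\{a\in\TT_\delta\cap X: X\cap\textstyle\bigcup a\in a\}.
\]
This is a filter on $\TT_\delta\cap X$, and $G_X\subseteq G_Y$ when $Y\le X$.

For nonempty $A\subseteq V_\lambda$ let $X[A]=\{f(\vec y):f\in X,\ \vec y\in A^{<\omega}\cap\dom f\}$. Since $X\cap\lambda$ is cofinal in $\lambda$, the Tarski--Vaught test gives $X\cup A\subseteq X[A]\prec V_\lambda$.

The results of this section follow Poveda \cite[\S2]{P}, who treats the full and the countable tower. Part (4) of the next lemma is Woodin's capturing argument. We give proofs because we need every $\mu$.

\begin{lemma}\label{l:ext}
Let $X\in\XX_\lambda$.
\begin{enumerate}
\item Let $U\in X$ be a normal measure on $\delta$, let $\gamma\in\bigcap(U\cap X)$, and let $Y=X[\{\gamma\}]$. Then $Y\le X$ and $Y\cap V_\gamma=X\cap V_\delta$. Every member of $Y\cap V_{\gamma+1}$ is $Z\cap V_\gamma$ for some $Z\in X\cap V_{\delta+1}$.
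\item If $z\in V_\lambda$ and $|z|<\delta$, there are $Y\le X$ and $y\in Y$ with $z\subseteq y$ and $|y|<\delta$.
\item If $x\in V_\lambda$, there are $Y\le X$, $\gamma\in Y\cap\delta$ and $f\in Y$ with $x=f(Y\cap V_\gamma)$.
\item If $D\in X$ is dense in $\TT_\delta$, there is $Y\le X$ with $G_Y\cap D\ne\emptyset$.
\item Let $\beta\in X\cap(\delta,\lambda)$ have cofinality $\omega$, and let $Y\le X\cap V_\beta$ in $\XX_\beta$. Then $X[Y]\le X$ and $X[Y]\cap V_\beta=Y$. So, below $X$, intersection with $V_\beta$ is a projection.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U\in X$ be a $\delta$-complete ultrafilter and $y\in\bigcap(U\cap X)$. If $f\in X$ and $f(y)\in V_\beta$ with $\beta\in X\cap\delta$, then $f$ is constant on a set in $U\cap X$, so $f(y)\in X$. Hence $X[\{y\}]\le X$.

(1) By normality the same reasoning applies when $f(\gamma)\in V_\gamma$. If $f(\gamma)\subseteq V_\gamma$, let $Z=[f]_U\in X$. Then $f(\xi)=Z\cap V_\xi$ on a set in $U\cap X$.

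(2) Choose $\alpha\in X$ with $z\subseteq V_\alpha$, a fine measure $U\in X$ on $[V_\alpha]^{<\delta}$, and $y\supseteq z$ in $\bigcap(U\cap X)$.

(3) By (2) we may assume $x=e(\xi)$ with $e\in X$ and $\xi<\delta$. Let $\langle S_\zeta:\zeta<\delta\rangle\in X$ partition the ordinals below $\delta$ of cofinality $\omega$ into stationary sets. Using (2), choose conditions $X_s$ for $s\in\delta^{<\omega}$ with
\[
X_\emptyset=X,\qquad X_{s^\frown\eta}\le X_s,\qquad \sup(X_{s^\frown\eta}\cap\delta)>\eta .
\]
Take $\eta\in S_\xi$ closed under $s\mapsto\sup(X_s\cap\delta)$, and an $\omega$-sequence $s$ cofinal in $\eta$. Then $X'=\bigcup_nX_{s\restriction n}$ satisfies $\sup(X'\cap\delta)=\eta$. Apply (1) to $X'$ to get $Y$ and $\gamma$. Now $\xi$ is the unique $\zeta$ with $\sup(Y\cap\gamma)\in S_\zeta$, which gives $f$.

(4) Call a small $Z\prec V_{\delta+1}$ \emph{bad} if there is no small $Z'\prec V_{\delta+1}$ such that $Z\subseteq Z'$, $Z'\cap V_\beta=Z\cap V_\beta$ for all $\beta\in Z\cap\delta$, and $Z'\cap\bigcup b\in b$ for some $b\in D\cap Z'$. Suppose the set $a$ of bad $Z$ is stationary.

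Let $i:V\to N$ witness that $\delta$ is $2^\delta$-supercompact. Then $a\in i(\TT_\delta)$, so there is $b\le a$ in $i(D)$. In $N$ choose a small $Z''\prec V_{i(\delta)+\omega}$ containing $b$ and $i\restriction V_{\delta+1}$, with $Z''\cap\bigcup b\in b$. Then $Z=Z''\cap V_{\delta+1}$ is bad. But $Z''\cap V^N_{i(\delta)+1}$ shows that $i(Z)=i[Z]$ is not in $i(a)$, a contradiction.

So $a$ is nonstationary. Since $a\in X$, the set $X\cap V_{\delta+1}$ is not bad. Let $Z'$ witness this and put $Y=X[Z'\cap V_\delta]$. For $f\in X$ we have $f\cap V_\delta\in Z'$. Hence $Y\cap V_\delta=Z'\cap V_\delta$, and $Y$ is as required.

(5) Suppose $f\in X$, $\vec y\in Y$ and $f(\vec y)\in V_\beta$. Choose $\alpha\in X\cap\beta$ with $(\vec y,f(\vec y))\in V_\alpha$. Then $f\cap V_\alpha\in Y$, so $f(\vec y)\in Y$.
\end{proof}

Call $\lambda$ \emph{suitable} if it is a limit of inaccessible cardinals and has cofinality $\omega$. For a generic $H\subseteq\XX_\lambda$, let $\sigma:M\to\bigcup H\prec V_\lambda$ invert the transitive collapse, and put
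\[
G=\sigma^{-1}\Bigl[\,\bigcup_{X\in H}G_X\Bigr].
\]
By Lemma~\ref{l:ext}(4), $G$ is $M$-generic. The set $\bigcup H\cap\delta$ is cofinal in $\delta$, its proper initial segments have size at most $\mu$, and no $\mu$-sequences are added. Hence $\sigma(\mu^+)=\delta$.

\begin{theorem}[after Poveda]\label{t:pov}
Let $\lambda>\delta$ be suitable, $a\in\TT_\delta$ and $x\in V_\lambda$. There is $X_0\in\XX_\lambda$, with $x\in X_0$ and $a\in G_{X_0}$, which forces $M[G]=V_\lambda^{V[H]}$. Moreover, the ultrapower by $G$ of a transitive $A\in M$ collapses to $\sigma(A)$, and $\sigma\restriction A$ is the ultrapower map.
\end{theorem}
\begin{proof}
Let $f\in M$ be a function into $A$ such that $\sigma(f)$ is defined on the small subsets of $V_\beta$, $\beta<\delta$. Send $[f]_G$ to $\sigma(f)(\bigcup H\cap V_\beta)$. By the definition of $G$ this embeds the ultrapower into $\sigma(A)$, and by Lemma~\ref{l:ext}(3) it is onto. This proves the last sentence, for every generic $H$.

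The model $M$ is a union of rank initial segments satisfying $\ZFC$. It follows that $\sigma(A)$ and $\sigma\restriction A$ belong to $M[G]$. In particular $V_\lambda\subseteq M[G]$, and $M$ has height $\lambda$.

Now take a suitable $\theta>\lambda$. As $a$ is stationary, there is $X^+\in\XX_\theta$ with $x,\lambda\in X^+$ and $a\in G_{X^+}$. Put $X_0=X^+\cap V_\lambda$. By Lemma~\ref{l:ext}(5), any generic $H\ni X_0$ is the projection of a generic $H^+\ni X^+$. The corresponding model $M^+$ has $M$ as its rank initial segment of height $\lambda$, and it has the same filter $G$.

By the previous paragraphs, $M^+[G]$ includes $V_\theta$ and contains $\bigcup H$. It therefore contains $H$, which consists of those $X\subseteq\bigcup H$ in $\XX_\lambda$ that agree with $\bigcup H$ on $V_\beta$ for all $\beta\in X\cap\delta$. Every element of $V_\lambda^{V[H]}$ has a name in $V_\theta$. Hence
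\[
V_\lambda^{V[H]}\subseteq V_\lambda^{M^+[G]}=M[G]\subseteq V_\lambda^{V[H]}.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:tow}
Let $G\subseteq\TT_\delta$ be $V$-generic.
\begin{enumerate}
\item The ultrapower of $H_{\mu^+}$ by $G$ collapses to $H_\delta^{V[G]}$. If $\nu_G$ denotes the image of $\mu$, then $\delta=\nu_G^+$ in $V[G]$.
\item Suppose $\gamma\in(\mu,\delta)$ is supercompact and $g=G\cap V_\gamma$ is generic for $\TT_\gamma$. Then $\nu_g=\nu_G$, and $[f]_g=[f]_G$ for all $f\in V_\gamma$ with values in $H_{\mu^+}$. Thus $H_\gamma^{V[g]}\prec H_\delta^{V[G]}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) In the model $M[G]$ of Theorem~\ref{t:pov}, the corresponding ultrapower collapses to $H_{\mu^+}^V=H_{\mu^+}^{V[H]}=H_{\sigma^{-1}(\delta)}^{M[G]}$. By elementarity of $\sigma$, no $a\in\TT_\delta$ forces the failure of (1).

(2) The map $[f]_g\mapsto[f]_G$ is elementary. It fixes each $\alpha<\gamma$, since $\alpha$ is represented on both sides by $X\mapsto\otp(X\cap\alpha)$. So it fixes $\nu_g$ and its subsets, and is the identity.
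\end{proof}

\section{$\MFA_\mu$ and generic absoluteness}\label{s:abs}

To compare two models we shall build a common generic extension which, for each of them, looks like a rank initial segment of a closed forcing extension.

\subsection{Realizable posets}

\begin{definition}
Let $\kappa$ be regular, $\RR$ a poset and $\nu$ an ordinal. The pair $(\RR,\nu)$ is \emph{$\kappa$-realizable} if the following holds for all $r\in\RR$, all $x$ and all large suitable $\lambda$. There is a ${<}\kappa$-closed poset such that each of its extensions $V[H]$ contains a transitive $M$, an elementary $\sigma:M\to V_\lambda$ and a filter $K$ satisfying:
\begin{enumerate}
\item[(R1)] $\RR,r,x\in\ran\sigma$, $\sigma(\kappa)=\nu$, and $\sigma$ is the identity on $t\cup\{t\}$;
\item[(R2)] $K\subseteq\sigma^{-1}(\RR)$ is $M$-generic, $\sigma^{-1}(r)\in K$, and $M[K]=V_\lambda^{V[H]}$.
\end{enumerate}
The pair is \emph{strongly} $\kappa$-realizable if we can also arrange:
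\begin{enumerate}
\item[(R3)] every element of $M[K]$ lies in an extension $V'$ of $V$ by a poset in $V_\lambda$ such that $V[H]$ is a ${<}\kappa$-closed extension of $V'$.
\end{enumerate}
\end{definition}

The trivial poset, paired with $\mu$, is $\mu$-realizable. If $\gamma>\mu$ is supercompact and $a\in\TT_\gamma$ forces $\nu_{\dot G}=\nu$, then $(\TT_\gamma\restriction a,\nu)$ is $\mu$-realizable by Theorem~\ref{t:pov}.

\begin{lemma}\label{l:transfer}
Let $(\RR,\delta)$ be strongly $\mu^+$-realizable, and let $N$ be an $\RR$-extension of $V$. Then $\delta$ is a successor cardinal $\nu^+$ in $N$, and for all $\phi$ and all $\vec x$ from $t$:
\begin{enumerate}
\item $L([\Ord]^{\le\mu})^V\models\phi(\vec x)$ if and only if $L([\Ord]^{\le\nu})^N\models\phi(\vec x)$;
\item $V\models\phi^{\mu^+}(\vec x)$ if and only if $N\models\phi^\delta(\vec x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
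Put $\kappa=\mu^+$. Let $r$ force a given statement about $\delta$ and $\vec x$ which is true in $N$. Take a realization for $r$ with $V_\lambda\prec_{\Sigma_k}V$, where $k$ is large. Then $M[K]$ satisfies the same statement about $\kappa$ and $\vec x$. This shows that $\delta$ is a successor cardinal in $N$. It also gives (1), since $M[K]$ and $V_\lambda$ have the same ordinals and the same $\mu$-sequences of ordinals.

For (2), by Lemma~\ref{l:levy} it suffices to show that $M[K]$ and $V[H]$ agree on $\phi^\kappa$. We prove by induction on $\phi$ that $M[K][c]$ and $V[H][c]$ agree on $\phi^\kappa(\vec z)$, for all $\vec z\in M[K][c]$. Here $c$ is any $V[H]$-generic for a finite product of posets $\Coll(\kappa,\beta)$ with $\beta<\lambda$.

An existential statement passes upward by the induction hypothesis. Suppose conversely that $(\exists y\,\phi)^\kappa(\vec z)$ holds in $V[H][c]$. Take $V'$ as in (R3) containing names for $\vec z$. By Lemma~\ref{l:levy} the statement holds in $V'[c]$. By the choice of $\lambda$, it holds there with some $\beta<\lambda$ and a witness of rank below $\lambda$. Let $c'\subseteq\Coll(\kappa,\beta)$ be generic over $V[H][c]$, and let $y\in V'[c][c']$ be such a witness. By Lemma~\ref{l:levy}, $\phi^\kappa(\vec z,y)$ holds in $V[H][c][c']$. By the induction hypothesis it holds in $M[K][c][c']$.
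\end{proof}

\subsection{Absorption into towers}
The next lemma is the only place in this section where the forcing axiom is used directly.

\begin{lemma}\label{l:absorb}
Assume $\MFA_\mu$, and let $(\RR,\nu)$ be $\mu$-realizable. Let $\delta>\nu$ be supercompact, and let $K*h$ be generic for a poset $\RR*\dot Q\in V_\delta$ with $V[K]\prec_\nu V[K*h]$. Then some generic extension of $V[K*h]$ contains a $V$-generic $G\subseteq\TT_\delta$ such that
\[
\nu_G=\nu\quad\text{and}\quad V[K*h]\prec_\nu V[G].
\]
If $K$ is generic for $\TT_\gamma$, where $\gamma\in(\mu,\delta)$ is supercompact, and $\nu=\nu_K$, we can also require $K\subseteq G$.
\end{lemma}
\begin{proof}
We refer to the last sentence as the tower case; there $\RR$ is $\TT_\gamma$ below a condition deciding $\nu_K$. After restricting to a condition, we may assume that $\dot Q$ is forced to be $\nu$-correct. Suppose $(r,\dot q)$ forces that no such $G$ can be added.

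Choose an inaccessible $\alpha<\delta$ with $\nu,\RR*\dot Q\in V_\alpha$. Let $b$ be the set of small $Z\prec V_\alpha$, containing these objects and $(r,\dot q)$, such that:
\begin{itemize}
\item $\pi_Z(\nu)=\mu$;
\item some $\bar Z$-generic $K_Z*h_Z\ni\pi_Z(r,\dot q)$ satisfies $\bar Z[K_Z*h_Z]\prec_\mu V$;
\item in the tower case, moreover, $K_Z=\{\pi_Z(a):a\in\TT_\gamma\cap Z,\ Z\cap\bigcup a\in a\}$.
\end{itemize}

We show that $b$ is stationary. Given $F:V_\alpha^{<\omega}\to V_\alpha$, take a ${<}\mu$-closed poset $\YY$ giving a realization $(M,\sigma,K')$ for $r$, with $\alpha,F,\dot Q,\dot q\in\ran\sigma$. In the tower case use the one from Theorem~\ref{t:pov}. The poset $Q'=\sigma^{-1}(\dot Q)^{K'}$ is $\mu$-correct in $M[K']$, and hence in $V[H]$ by (R2). So $\YY*\dot Q'$ is $\mu$-correct, by Lemma~\ref{l:prikry} (trivially if $\mu=\omega$).

Apply $\MFA_\mu$ to this poset below the condition corresponding to $\dot q$. We obtain an elementary $\pi:\bar Y\to H_\chi$ and a generic $\bar H*\bar h$ with $\bar Y[\bar H*\bar h]\prec_\mu V$. Let $(\bar M,\bar\sigma,\bar K)$ be the realization in $\bar Y[\bar H]$, and put
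\[
Z=\ran(\pi\circ\bar\sigma)\cap V_\alpha .
\]
Then $Z\prec V_\alpha$ is small and closed under $F$, and $\pi_Z(\nu)=\mu$. By (R2), the models $\bar Z[\bar K*\bar h]$ and $\bar Y[\bar H*\bar h]$ have the same $H_{\mu^+}$.

In the tower case $\pi(X)=\pi[X]$ for $X\in\bar H$. Thus $\ran(\pi\circ\bar\sigma)$ is the union of the directed family $\pi[\bar H]$, and $\pi\circ\bar\sigma$ maps $\bar K$ onto $\bigcup_{X\in\bar H}G_{\pi(X)}$. This is the third requirement. Hence $Z\in b$.

Let $G\ni b$ be generic for $\TT_\delta$, and let $K^**h^*$ be represented by $Z\mapsto K_Z*h_Z$. By \L o\'s's theorem and Corollary~\ref{c:tow}, this filter is $V$-generic and contains $(r,\dot q)$. For the same reason $\nu_G=\nu$ and $V[K^**h^*]\prec_\nu V[G]$. In the tower case the third requirement gives $K^*=G\cap V_\gamma$. Since $V[G]$ is a generic extension of $V[K^**h^*]$, this contradicts the choice of $(r,\dot q)$.
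\end{proof}

\begin{corollary}\label{c:cuts}
Assume $\MFA_\mu$, let $\delta>\mu$ be a supercompact limit of supercompact cardinals, and let $G\subseteq\TT_\delta$ be generic. Then $G\cap V_\gamma$ is generic for $\TT_\gamma$ for unboundedly many supercompact $\gamma<\delta$.
\end{corollary}
\begin{proof}
Given $a\in\TT_\delta$ and a supercompact $\gamma\in(\mu,\delta)$ above its rank, apply the tower case with $a\in K$ and $\dot Q$ trivial. The result follows by density.
\end{proof}

\subsection{Amalgamating two towers}

\begin{theorem}\label{t:amal}
Let $W$ have class many extendible cardinals. Suppose that for $i=0,1$:
\begin{itemize}
\item $V^i=W[p_i]$ is a generic extension of $W$ satisfying $\MFA_{\mu_i}$, and $t\in V^i$ has size at most $\mu_i$ there;
\item $N^i$ is an extension of $V^i$ by a poset $\RR_i$ such that $(\RR_i,\nu)$ is $\mu_i$-realizable in $V^i$.
\end{itemize}
Suppose also that $N^0,N^1\prec_\nu N$ for some generic extension $N$ of $W$.

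Then there are $\delta$ and a single model $N^*$ such that, for both $i$, $N^*$ is an extension of $V^i$ by a poset $\mathbb S_i$ with $(\mathbb S_i,\delta)$ strongly $\mu_i^+$-realizable in $V^i$.
\end{theorem}

\begin{proof}
Write $\TT^i_\gamma$ for the tower computed in $V^i$ from $\mu_i$ and $t$. Fix $\rho>\nu$ above the ranks of all the posets involved.

By Lemma~\ref{l:absorb} in $V^1$, there are a supercompact $\gamma_1>\rho$ and a $V^1$-generic $g_1\subseteq\TT^1_{\gamma_1}$ with $\nu_{g_1}=\nu$ and $N\prec_\nu V^1[g_1]$. Let $\delta>\gamma_1$ be extendible. Since $N^0\prec_\nu V^1[g_1]$, the same lemma in $V^0$ gives a $V^0$-generic $J\subseteq\TT^0_\delta$ with $\nu_J=\nu$ and $V^1[g_1]\prec_\nu V^0[J]$. Put
\[
\HH=H_\delta^{V^0[J]}.
\]
Let $C$ be the set of supercompact cardinals in $(\rho,\delta)$; it is the same in $W$, $V^0$ and $V^1$. Let $\QQ_i$ consist of those $g\in\HH$ such that:
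\begin{itemize}
\item $g$ is $V^i$-generic for $\TT^i_\gamma$, for some $\gamma\in C$;
\item $\nu_g=\nu$ and $H_\gamma^{V^i[g]}\prec_\nu\HH$.
\end{itemize}
Order $\QQ_i$ by reverse inclusion. We have $g_1\in\QQ_1$, and $\QQ_0\ne\emptyset$ by Corollaries~\ref{c:tow} and~\ref{c:cuts}.

\medskip\noindent\emph{Step 1: a density property.}

\begin{claim}
Let $g\in\QQ_i$ and $x\in\HH$, and let $D\in V^i$ be dense in $\TT^i_\delta$. Some $g'\supseteq g$ in $\QQ_i$ meets $D$ and satisfies $x\in V^i[g']$.
\end{claim}
\begin{proof}
Suppose not. Let $\dot D\in W$ be a name with $D=\dot D^{p_i}$, and choose $f\in V^0$ with $[f]_J=(g,x,p_0,p_1)$. Some $a\in J$ forces that $[f]$, together with $\dot D$, is a counterexample.

Choose $\gamma\in C$ above the ranks of $a$ and $f$ such that $J_\gamma=J\cap\TT^0_\gamma$ is generic. Put $N'=V^0[J_\gamma]$. By Corollary~\ref{c:tow}, $N'$ contains $g,x,p_0,p_1$, and $V^i[g]\prec_\nu N'$. Also $N'$ is an extension of $V^i[g]$ by a poset of size less than $\delta$.

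The tower case of Lemma~\ref{l:absorb}, applied in $V^i$, gives a generic $G\supseteq g$ for $\TT^i_\delta$ with $N'\prec_\nu V^i[G]$. By Corollaries~\ref{c:tow} and~\ref{c:cuts}, there is $\gamma'\in C$ such that $g'=G\cap\TT^i_{\gamma'}$ is generic, extends $g$, meets $D$, and satisfies $p_0,J_\gamma\in V^i[g']$. Then $N'\prec_\nu V^i[g']$.

Now apply the tower case in $V^0$. It gives a generic $J'\supseteq J_\gamma$ for $\TT^0_\delta$ with $V^i[g']\prec_\nu V^0[J']$. We have $a\in J'$ and $[f]_{J'}=[f]_{J_\gamma}=[f]_J$. But $g'$ shows in $V^0[J']$ that $[f]_{J'}$ is not a counterexample. This contradicts the choice of $a$.
\end{proof}

\noindent\emph{Step 2: the common extension.}
Force with $\QQ_0\times\QQ_1$ over $V^0[J]$, and let $G_i$ be the union of the generic filter on $\QQ_i$. By the Claim, $G_i$ is $V^i$-generic for $\TT^i_\delta$, and $\HH\subseteq V^i[G_i]$. By Corollary~\ref{c:tow}, each element of $H_\delta^{V^i[G_i]}$ is $[f]_g$ for some $g\in\QQ_i$ with $g\subseteq G_i$. Therefore
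\[
H_\delta^{V^0[G_0]}=\HH=H_\delta^{V^1[G_1]}.
\]
So both of these models compute $\QQ_0$ and $\QQ_1$, by the definition above. By the product lemma, $G_{1-i}$ gives a $\QQ_{1-i}$-generic filter over $V^i[G_i]$. Put
\[
N^*=V^0[G_0][G_1]=V^1[G_1][G_0].
\]

The situation is now symmetric, so we treat $i=0$. Write $V,\mu,\TT_\delta,\QQ,p$ for $V^0,\mu_0,\TT^0_\delta,\QQ_1,p_1$, and let $\mathcal B=W\cap V_{\delta+1}$. The following hold in $V[G_0]$.
\begin{enumerate}
\item[(a)] Let $y\subseteq\mathcal B$ be in $V$, with $|y|<\delta$. Densely many $q\in\QQ$ meet every dense subset of $\TT^1_\delta$ of the form $Z^p$, where $Z\in y$ is a name.
\item[(b)] If $q\in\HH$ is the union of a chain in $\QQ$, and $q$ is $W[p]$-generic for $\TT^1_\gamma$ with $\gamma\in C$, then $q\in\QQ$.
\end{enumerate}
For (a), cover $y$ by a set in $W$ of size less than $\delta$. Any $\QQ$-generic yields a filter $G_1$ meeting all the corresponding dense sets. Since $\delta$ is regular in $W[p][G_1]$, a bounded part of $G_1$ meets them all. For (b), Corollary~\ref{c:tow} shows that $H_\gamma^{W[p][q]}$ is the union of an elementary chain of models, each of which is $\prec_\nu\HH$.

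Fix a $\TT_\delta$-name $\dot p$ for $p$, and let $\dot\QQ$ name the poset defined from $\dot p$ as above. Choose $a_0\in G_0$ forcing that $\dot p$ is $W$-generic, that $\nu_{\dot G}=\nu$, that $\dot\QQ\ne\emptyset$, and that (a) and (b) hold. Put $\mathbb S_0=(\TT_\delta\restriction a_0)*\dot\QQ$.

\medskip\noindent\emph{Step 3: the realization.}
Let $(a,\dot q)\in\mathbb S_0$, a set $x$ and a large suitable $\lambda$ be given. Let $U\ni C$ be a normal measure on $\delta$. Let $\alpha\in(\delta,\lambda)$ be an inaccessible such that $V_\alpha$ contains $x,\dot p,\dot q$ and $\mathbb S_0$. Take $X_0$ from Theorem~\ref{t:pov} with $a\in G_{X_0}$ and
\[
x,\ \dot p,\ \dot q,\ \mathbb S_0,\ \mathcal B,\ C,\ U,\ \mu_1,\ \nu,\ \rho,\ \alpha\ \in X_0 .
\]

For a generic $H\ni X_0$, let $M,\sigma,G$ be as in that theorem, and write $\bar y=\sigma^{-1}(y)$. Let $p'$, $\TT'$ and $\QQ'$ be the versions of $p$, $\TT^1_\delta$ and $\QQ$ in $M[G]$. For $\eta<\bar\delta$, let $\TT'_\eta$ be the part of $\TT'$ of rank below $\eta$. Note that $\bar\delta=\mu^+$, so $\QQ'\subseteq H_{\mu^+}^V$.

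Let $\YY$ consist of the pairs $(X,q)$ such that $X\le X_0$, $q\in H_{\mu^+}$, and $X$ forces that $q\in\QQ'$ extends the condition named by $\sigma^{-1}(\dot q)$. This is dense in the two step iteration of $\XX_\lambda\restriction X_0$ and $\QQ'$ below that condition. If $H*h$ is generic for $\YY$, then
\[
M[G][h]=V_\lambda^{V[H][h]}.
\]
So (R1) and (R2) hold with $K=G*h$.

\medskip\noindent\emph{Step 4: $\YY$ is equivalent to a ${<}\mu^+$-closed poset.}
Put $(Y,q')\lhd(X,q)$ if $(Y,q')\le(X,q)$ and $Y$ forces the following:
\begin{enumerate}
\item[(i)] every element of $M$ of the form $\bar\tau^G$, where $\tau\in X$ is a $\TT_\delta$-name, belongs to $\sigma^{-1}[Y]$;
\item[(ii)] $q$ has rank less than $\otp(Y\cap\delta)$;
\item[(iii)] $q'$ meets every dense subset of $\TT'$ of the form $\bar Z^{p'}$ with $Z\in X\cap\mathcal B$.
\end{enumerate}

Every $(X,q)$ has a $\lhd$-extension. To see this, take a generic $H\ni X$. By Lemma~\ref{l:ext}(2), some $y\in\bigcup H$ of size less than $\delta$ satisfies $X\cap\mathcal B\subseteq y\subseteq\mathcal B$. So (a), applied in $M[G]$, gives $q'$ as in (iii). Any $\mu$ members of $H$ have a lower bound in $H$, and $\otp(\bigcup H\cap\delta)=\mu^+$. Hence some $Y\in H$ forces all the requirements.

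The relation $\lhd$ is preserved when the smaller condition is strengthened or the larger one is weakened. So the identity is a dense embedding of $(\YY,\unlhd)$ into $(\YY,\le)$. It remains to find a lower bound for a $\lhd$-decreasing sequence $\langle(X_\xi,q_\xi):\xi<\eta\rangle$ of limit length $\eta<\mu^+$.

Put $X=\bigcup_\xi X_\xi$ and $q=\bigcup_\xi q_\xi$. Take $\gamma\in\bigcap(U\cap X)$, so that $\gamma\in C$, and let $Y=X[\{\gamma\}]$. We show that $Y$ forces $q\in\QQ'$; then $(Y,q)$ is a lower bound. Let $H\ni Y$ be generic, and put
\[
R=\{\bar\tau^G:\tau\in X\cap V_\alpha\text{ is a $\TT_\delta$-name}\}\prec V_{\bar\alpha}^{M[G]}.
\]
By Lemma~\ref{l:ext}(1), $\sigma$ maps $V_{\bar\gamma}^M$ onto $X\cap V_\delta$. Together with (i), this gives
\[
R\cap V^M_{\bar\delta}=V^M_{\bar\gamma}.
\]
Since $p'\in R$, every member of $R\cap\TT'$ is the value under $p'$ of a name in $R\cap\bar{\mathcal B}\cap V^M_{\bar\delta}$. Conversely, the values of all such names lie in $R$. Hence $R\cap\TT'=\TT'_{\bar\gamma}$. By (ii), $q$ is a filter on $\TT'_{\bar\gamma}$.

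By (b), it suffices to show that $q$ meets every dense $E\subseteq\TT'_{\bar\gamma}$ of the form $\dot E^{p'}$, where $\dot E\subseteq V^M_{\bar\gamma}$ is a name in $\bar{\mathcal B}$. We have
\[
\sigma(\dot E)\in\textstyle\bigcup H\cap V_{\gamma+1}=Y\cap V_{\gamma+1}.
\]
So $\sigma(\dot E)=Z\cap V_\gamma$ for some $Z\in X\cap V_{\delta+1}$, by Lemma~\ref{l:ext}(1). The set $Z\cap V_\beta$ is a name in $\mathcal B$ for all $\beta\in X\cap\delta$, and hence for all $\beta<\delta$ by elementarity. As $V$ is an extension of $W$ by a poset of rank below $\delta$, it follows that $Z\in\mathcal B$.

Let $D=\bar Z^{p'}\in R$. Since $\bar Z\cap R=\dot E$, we have $D\cap R=E$. By the elementarity of $R$, the set $D$ is dense in $\TT'$. Choose $\xi$ with $Z\in X_\xi$. By (iii), $q_{\xi+1}$ meets $D$. Since $q_{\xi+1}\subseteq\TT'_{\bar\gamma}\subseteq R$, it meets $E$.

\medskip\noindent\emph{Step 5: verification of} (R3).
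Let $H*h$ be generic for $\YY$. For $\beta\in X_0\cap(\alpha,\lambda)$ of cofinality $\omega$, let $H_\beta$ be the projection of $H$ to $\XX_\beta$. The model $V[H_\beta]$ contains $V^M_{\bar\beta}$, $G$ and $\QQ'$. Hence every element of $M[G][h]$ lies in some $V'=V[H_\beta][h]$.

By the product lemma, $V[H][h]$ is an extension of $V'$ by the poset
\[
\{X\le X_0: X\cap V_\beta\in H_\beta\}.
\]
By Step 4, a decreasing sequence in this poset of length less than $\mu^+$ which lies in $V'$ already lies in $V$. Its union is a condition, since $H_\beta$ contains the greatest lower bound of the projected sequence. So this poset is ${<}\mu^+$-closed in $V'$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Each of (2) and (3) implies (1), because $H_{\mu^+}$ is definable from $\mu$ in the structures concerned.

Assume (1). Let $t\in H_{\mu^+}^V$ be a transitive set containing the given parameters. Apply Theorem~\ref{t:amal} with
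\[
W=V^0=N^0=V,\qquad V^1=N^1=N=V[g],\qquad\mu_0=\mu_1=\nu=\mu,
\]
and with trivial posets $\RR_i$. Now apply Lemma~\ref{l:transfer} in $V$ and in $V[g]$. Both Chang models have the same theory, with parameters in $t$, as the corresponding Chang model of $N^*$. This proves (2).

By the same lemma, $V$ and $V[g]$ agree on each statement $\phi^{\mu^+}(\vec x)$ with $\vec x$ from $t$, where each model uses its own $\mu^+$. Under $\LR_{\mu^+}$ this is (3). \qed

\subsection{Proof of Theorem~\ref{T3}}
If two extensions disagree about a statement, there are conditions which force this disagreement, together with the relevant instances of the axioms. So we may assume that the extensions $V^0,V^1$ are mutually generic. Let $N$ be their common extension. Let $t\in V$ be a countable transitive set containing the real parameters.

First apply Theorem~\ref{t:amal} with $\mu_0=\mu_1=\nu=\omega$ and $N^i=V^i$. Its hypotheses hold because $\MFA_\omega$ is a theorem and $\prec_\omega$ is inclusion. We obtain $\delta$ and a model $N^*$ which, for each $i$, is an extension of $V^i$ by a poset $\mathbb S_i$ such that $(\mathbb S_i,\delta)$ is $\omega_1^{V^i}$-realizable.

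Now apply Theorem~\ref{t:amal} a second time, with
\[
\mu_i=\omega_1^{V^i},\qquad \nu=\delta,\qquad \RR_i=\mathbb S_i,\qquad N^0=N^1=N=N^*.
\]
This uses $\MFA_{\omega_1}$ in $V^0$ and $V^1$. By Lemma~\ref{l:transfer}, the two models agree on the theory of $L([\Ord]^{\le\aleph_1})$ and on all statements $\phi^{\omega_2}(\vec x)$, with parameters in $t$. Under $\LR_{\omega_2}$ they therefore agree on the theory of $H_{\omega_3}$.

Finally, $\MFA_{\omega_1}$ gives $\CH$, and $\LR_{\omega_2}$ gives $2^{\omega_1}=\omega_2$. So $H_{\omega_3}$ contains $P(P(\omega))$ and all of its subsets, and it interprets fourth order arithmetic. \qed

\section{Some comments}\label{s:com}

\begin{itemize}
\item We have not settled $H_{\omega_4}$ with respect to arbitrary forcing. The proof of Theorem~\ref{T3} could be repeated once more if $\MFA_{\omega_1}$ and $\MFA_{\omega_2}$ held together, but they cannot. The first axiom, applied to $\Coll(\omega_1,\omega_2)$, makes every stationary set of ordinals of countable cofinality below $\omega_2$ reflect. The second, applied to the usual strategically closed poset, produces one which does not.

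\item Theorem~\ref{T3} compares full generic extensions of a model with class many extendible cardinals. It does not compare arbitrary rank initial segments of such extensions. So we do not claim that $T$ is $\Omega$-complete in the sense of \cite{KW}.

\item Steel's question whether $\diamondsuit$ alone suffices for $\Sigma^2_2$ absoluteness (see \cite{W,KLZ}) is not answered here. Theorem~\ref{T3} shows that a stronger axiom, which also implies $\CH$, suffices for all $\Sigma^2_n$ at once.

\item We do not know whether a version of $\MFA_\mu$ is consistent for singular $\mu$.
\end{itemize}

\end{document}
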